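\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{selection}{Selection Lemma}
\newtheorem*{mainest}{Main Estimate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dil}{dil}
\DeclareMathOperator{\tr}{tr}

\title[Area-expanding embeddings with dimension-free constants]{Area-expanding embeddings of rectangles with dimension-free constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} Guth found inequalities which decide, up to a factor depending on $n$, when one $n$-dimensional rectangle has a $k$-expanding embedding into another. We prove that they decide the question up to rescaling by an absolute constant. The inequalities are thus accurate to a factor $C^k$. We also show that an exponential loss in $k$ cannot be avoided.
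\end{abstract}

\maketitle

A $C^1$ embedding between open subsets of $\mathbb{R}^n$ is $k$-expanding if it does not decrease the volume of any $k$-dimensional surface. Let $R$ and $S$ be open rectangles with sides $R_1 \le \dots \le R_n$ and $S_1 \le \dots \le S_n$. For $0 \le j < k \le l \le n$, put
$$W_{j,l}(R) = R_1 \cdots R_j \, (R_{j+1} \cdots R_l)^{\frac{k-j}{l-j}}.$$
These quantities scale like $k$-dimensional volumes. We show that they control the existence of $k$-expanding embeddings uniformly in the dimension.

\begin{theorem} There is an absolute constant $c>0$ with the following property. For any $n$ and $k$, if $S$ has a $k$-expanding embedding into $R$, then for all $0 \le j < k \le l \le n$,
$$W_{j,l}(R) \ge c^k \, W_{j,l}(S). \eqno{(*)}$$
\end{theorem}

\begin{theorem} There is an absolute constant $C$ with the following property. For any $n$ and $k$, if $W_{j,l}(R) \ge C^k \, W_{j,l}(S)$ for all $0 \le j < k \le l \le n$, then $S$ has a $k$-expanding embedding into $R$.
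\end{theorem}

So the smallest dilate of $R$ which receives a $k$-expanding embedding of $S$ is determined up to the factor $C/c$. One would like to take $c=1$ in Theorem 1. This is impossible, and $c^k$ is the right form for the constant.

\begin{theorem} There is an absolute constant $\theta<1$ such that for every large $k$ there are $n \le 2k$, $j<k$, and $n$-dimensional rectangles $R,S$ for which $S$ has a $k$-expanding embedding into $R$ and
$$W_{j,n}(R) \le \theta^k \, W_{j,n}(S).$$
\end{theorem}

Guth \cite{G2} proved Theorems 1 and 2 with unspecified constants $c(n)$ and $C(n)$ in place of $c^k$ and $C^k$. He had treated the cases $j=0$ and $l=n$ of the necessary condition in \cite{G1}. When $j=0$ or $l=k$, the inequality $(*)$ is now known with $c=1$, by the sharp waist inequality for boxes of Klartag \cite{Kl} and Akopyan and Karasev \cite{AK}. In the remaining cases $0<j<k<l$, we know of no earlier bound independent of $n$.

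\vskip5pt

{\bf Overview of the lower bound}

\vskip5pt

The proof in \cite{G2} tightens a complex of cycles one skeleton at a time, and it pays a dimensional constant at each skeleton. We start instead from the idea of \cite{G1}.

Take $j=1$, $k=2$ and $l=n=3$, and write $R=X\times Y$ with $X=(0,R_1)$. Sweep out $Y$ by curves which run along a fixed grid of mesh $L$, apart from a piece of length about $L$. Their products with $X$ pull back to surfaces sweeping out $S$. Among many disjoint boxes in $S$, pick one in which the pullback of $X\times\text{grid}$ has little area. Some surface has large area in that box, and this area must come from the piece off the grid. For the right $L$, this gives $(*)$.

There are two obstacles to running this argument in general. If $l<n$, we have one grid for each $l$-dimensional slice of $R$, and the box has to move continuously with the slice. Moreover, bending planes around a cubical skeleton, as in \cite{G1}, loses too much in high dimensions.

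\vskip5pt

{\bf Selecting a point}

\vskip5pt

Given a family of measures, we find a continuously varying point near which each measure is small. We smooth the measures with a wide Gaussian and then shrink the Gaussian, moving the point downhill. The point can be trapped only at a critical point of low Morse index, and there the normalized density does not grow as the Gaussian shrinks. Only the trace of a Hessian on a subspace of dimension at most $l$ enters the calculation, so $n$ plays no role.

A continuous selection obtained from a Morse index bound also appears in the work of Huo, Ouyang, Shi and Tsukamoto on waists \cite{HOST}. Our calculation is modelled on Huisken's monotonicity formula \cite{H} and the level set flow of Ambrosio and Soner \cite{AS}. The time step resembles the game of Kohn and Serfaty \cite{KS}.

\vskip5pt

{\bf Graphs and sheets}

\vskip5pt

In place of the cubical skeleton we use affine sheets with random slopes, arranged in generations of decreasing spacing. We sweep out $Y$ by graphs, each coordinate of which is a 1-Lipschitz function pieced together from sheets. Outside a small set, few coordinates need the late generations. This keeps the number of planes exponential in $\dim Y$, which is what we can afford.

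\vskip5pt

Section 1 proves the Selection Lemma. Section 2 states an estimate which contains Theorem 1. Section 3 gives a local sweepout lemma, Section 4 builds the graphs, and Section 5 combines them to prove the estimate. Sections 6 and 7 prove Theorems 2 and 3.

\section{Keeping away from a family of measures}

Fix $1\le q\le n$, numbers $0<a_1\le\dots\le a_n$, and $0<r\le\infty$. Let
$$K=\{x\in\mathbb{R}^n : |x|<r \text{ and } |x_i|<a_i \text{ for all } i\},\qquad b_i=\min(a_i,r/\sqrt q).$$
Let $P$ be a closed cube of dimension $n-q$.

\begin{selection} Let $\mu_p$, $p\in P$, be a weakly continuous family of measures on $\mathbb{R}^n$, supported in a fixed compact set and of mass at most $M$, where $M>0$. For each $\sigma>0$ there is a continuous map $s:P\to K$ such that for all $p$,
$$\int e^{-|x-s(p)|^2/2\sigma^2}\,d\mu_p(x)\le 2M\prod_{i=1}^q\min(1,5\sigma/b_i).$$
\end{selection}

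For a symmetric $n\times n$ matrix $A$, let $\lambda(A)$ be its $q$-th largest eigenvalue. The dimension of $P$ is used only in the next lemma.

\begin{lemma} Let $g(p)\in\mathbb{R}^n$ and symmetric matrices $A(p)$ depend continuously on $p\in P$, and let $\delta,\eta>0$. On $P_0=\{p:\lambda(A(p))\le-2\delta\}$ there is a continuous field of unit vectors $v$ with $\langle Av,v\rangle\le-\delta/2$ and $\langle g,v\rangle\le\eta$.
\end{lemma}

\begin{proof} Choose smooth $\tilde g$ and smooth symmetric $\tilde A$ with $|g-\tilde g|<\eta/2$ and $\|A-\tilde A\|<\delta/2$. Let $\phi$ be a smooth function which is positive on $(-\infty,-\delta)$ and zero elsewhere. The matrix $\Pi=\phi(\tilde A)$ is positive semidefinite and smooth in $p$. On $P_0$ its rank is at least $n-q+1$.

Near a point of $P_0$, the equation $\Pi(p)(\xi-\tilde g(p))=0$ therefore includes $n-q+1$ scalar equations with independent gradients in $\xi\in\mathbb{R}^n$. So the solutions $(p,\xi)$ with $p\in P_0$ lie in finitely many manifolds of dimension $n-1$. Their projection to the $\xi$ variable has measure zero. Pick $\xi$ outside it with $|\xi|<\eta/2$, and let $v$ be the unit vector in the direction $\Pi(\xi-\tilde g)$. Then $\langle\tilde Av,v\rangle\le-\delta$ and $\langle\xi-\tilde g,v\rangle\ge0$. The two required inequalities follow.
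\end{proof}

\begin{proof}[Proof of the Selection Lemma] Add a point mass $M/2$ at the origin to each $\mu_p$, so that all masses lie in $[M/2,3M/2]$.

\vskip3pt

{\it A barrier.} For $s\in K$ let $w=1-|s|^2/r^2$ and
$$\beta=\beta_1+\beta_2,\qquad \beta_1=-\sum_{i=1}^n\log\cos\frac{\pi s_i}{2a_i},\qquad \beta_2=-2q\log w.$$
Then $\beta\ge0$, $\beta(0)=0$, and $\beta\to\infty$ at $\partial K$. The numbers $\gamma_i=(\pi/2a_i)^2+4q/r^2$ are non-increasing, and $\gamma_i\le7/b_i^2$. We claim that if $V\subset\{x_1=\dots=x_h=0\}$ is a subspace of dimension $q-h$, then
\begin{equation}\label{barrier}
\tr_V\nabla^2\beta-|\nabla\beta|^2\le\gamma_{h+1}+\dots+\gamma_q .
\end{equation}

The Hessian of $\beta_1$ is diagonal, with entries $(\pi/2a_i)^2+(\partial_i\beta_1)^2$. The diagonal entries of the orthogonal projection onto $V$ lie in $[0,1]$, vanish for $i\le h$, and sum to $q-h$. Hence
$$\tr_V\nabla^2\beta_1\le\sum_{h<i\le q}(\pi/2a_i)^2+|\nabla\beta_1|^2.$$
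Next let $\zeta=|s|^2/(r^4w^2)$. Then $|\nabla\beta_2|^2=16q^2\zeta$ and $1/(r^2w)\le r^{-2}+\zeta$, so
$$\tr_V\nabla^2\beta_2\le\frac{4q(q-h)}{r^2w}+8q\zeta\le\frac{4q(q-h)}{r^2}+|\nabla\beta_2|^2.$$
Since $\langle\nabla\beta_1,\nabla\beta_2\rangle\ge0$, adding these bounds gives (\ref{barrier}).

\vskip3pt

{\it Critical points.} For $t>0$ define
$$\psi(t)=\frac12\sum_{i=1}^q\int_t^\infty\Big(\frac1u-\gamma_i\Big)_+du,$$
$$H(p,s,t)=\log\int e^{-|x-s|^2/2t}\,d\mu_p(x)+\beta(s)+\psi(t).$$
Here and below $\nabla$ acts on $s$. We claim that
\begin{equation}\label{crit}
\nabla H=0\ \text{ and }\ \lambda(\nabla^2H)\ge0\quad\Longrightarrow\quad\partial_tH\ge0.
\end{equation}
Let $\bar x$ and $\Sigma$ be the mean and covariance of the probability measure proportional to $e^{-|x-s|^2/2t}d\mu_p$. Then
$$\nabla H=\frac{\bar x-s}{t}+\nabla\beta,\qquad \nabla^2H=\frac{\Sigma}{t^2}-\frac It+\nabla^2\beta,\qquad \partial_tH=\frac{\tr\Sigma+|\bar x-s|^2}{2t^2}+\psi'.$$
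Let $h$ be the number of $i\le q$ with $\gamma_i\ge1/t$. Under the hypotheses of (\ref{crit}), $\nabla^2H$ is non-negative on a $q$-dimensional subspace. That subspace contains some $V$ as in (\ref{barrier}). Therefore
$$\frac{\tr\Sigma+|\bar x-s|^2}{t^2}\ge\frac{q-h}{t}-\tr_V\nabla^2\beta+|\nabla\beta|^2\ge\sum_{h<i\le q}\Big(\frac1t-\gamma_i\Big)=-2\psi'.$$
This proves (\ref{crit}).

\vskip3pt

{\it Moving the point.} Put $t_0=\sigma^2$, and choose $t_1>t_0$ with $\psi(t_1)=0$. Then $H(p,0,t_1)\le\log(3M/2)$. The set
$$\Omega=\{(p,s,t)\in P\times K\times[t_0,t_1]:H\le\log 2M\}$$
is compact, because $\beta$ is proper and the other terms of $H$ are bounded. Fix $\epsilon>0$ with $2\epsilon(t_1-t_0)<\log(4/3)$. By (\ref{crit}) and compactness, there is $\delta>0$ such that $\partial_tH\ge-\epsilon$ at every point of $\Omega$ with $|\nabla H|\le\delta$ and $\lambda(\nabla^2H)\ge-3\delta$. Choose $\alpha>0$ with $\alpha\sup_\Omega|\partial_tH|\le\min(\delta^2,\delta/4)$.

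Start with $s\equiv0$ at time $t_1$, and descend to $t_0$ in equal steps of length $\alpha\rho^2$, with $\rho$ small. Suppose that at time $t$ we have a continuous $s(p)$ with $(p,s(p),t)\in\Omega$ for all $p$. Let $g(p)$ and $A(p)$ be the gradient and Hessian of $H$ at this point. Take $v$ from Lemma 1.1 with $\eta=\rho^2$. Let $\vartheta:P\to[0,1]$ be continuous, equal to 1 where $\lambda(A)\le-3\delta$ and to 0 where $\lambda(A)\ge-2\delta$. Then
$$s'=s-\rho^2g+\rho\vartheta v$$
is continuous on $P$. For small $\rho$ it takes values in $K$, and Taylor's formula gives
$$H(p,s',t-\alpha\rho^2)-H(p,s,t)\le-\rho^2\big(|g|^2+\vartheta^2\delta/4+\alpha\,\partial_tH\big)+o(\rho^2),$$
uniformly on $\Omega$. If $|g|\ge\delta$ or $\vartheta=1$, the bracket is non-negative. Otherwise it is at least $-\alpha\epsilon$. So for small $\rho$, each step raises $H$ by at most $2\epsilon\alpha\rho^2$. By the choice of $\epsilon$, we remain in $\Omega$ until time $t_0$.

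At that time the Gaussian integral is at most $2Me^{-\psi(\sigma^2)}$. Integrating the formula for $\psi$ gives $e^{-\psi(t)}\le\prod_{i\le q}\min(1,\sqrt{e\gamma_it})$. Since $7e<25$, the lemma follows.
\end{proof}

\section{Statement of the main inequality}

The $k$-dilation of a $C^1$ map is $\dil_k(\Phi)=\sup|\Lambda^kd\Phi|$, where $|\Lambda^kd\Phi|$ is the product of the $k$ largest singular values of $d\Phi$. An embedding is $k$-expanding exactly when its inverse has $k$-dilation at most 1. We write $|X|$ for volume, and we give $\mathbb{R}^0$ volume 1.

\begin{mainest} Let $0\le j<k\le l\le n$, and let $X\subset\mathbb{R}^j$, $Y\subset\mathbb{R}^{l-j}$ and $Z\subset\mathbb{R}^{n-l}$ be bounded open sets. Let $U\subset X\times Y\times Z$ be open, and let $\Phi:U\to S$ be a proper $C^1$ map of non-zero degree. Then, for an absolute constant $c>0$,
$$\dil_k(\Phi)\,|X|\,|Y|^{\frac{k-j}{l-j}}\ge c^k\,W_{j,l}(S).$$
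\end{mainest}

To get Theorem 1, write $R=X\times Y\times Z$ and let $\Phi$ be the inverse of the embedding. The same splitting gives Estimate 1 of \cite{G2} with constant $c^k$. In contrast with Appendix 2 of \cite{G2}, the factor $Y$ need not be a rectangle. We do not treat the extra gain for maps of large degree in Estimate 2 of \cite{G2}.

\section{A local sweepout lemma}

Center $S$ at the origin and let $B=\frac14S=\prod(-S_i/8,S_i/8)$. Given $\kappa>0$, put
$$r=\kappa\sqrt k/8,\qquad K=B\cap\{|x|<r\}.$$
Fix a continuous $\chi:\mathbb{R}^n\to[0,1]$ which equals 1 near $\overline K$ and vanishes outside $2K$. If $o\in B$, then $\chi(\cdot-o)$ vanishes outside $3B$, which has compact closure in $S$. From now on, integrands are extended by zero where they are not defined.

\begin{lemma} Let $P$ be a closed cube of dimension $n-k$, and let $V\subset\mathbb{R}^k\times\operatorname{int}P$ be bounded and open. Let $\Psi(v,p)$ be a proper continuous map from $V$ to $S$ of non-zero degree. Suppose that $\partial_v\Psi$ exists, is continuous, and obeys $|\Lambda^k\partial_v\Psi|\le J$. Then for any continuous $o:P\to B$,
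$$J\max_{p\in P}\int\chi\big(\Psi(v,p)-o(p)\big)\,dv\ \ge\ \frac12\,16^{-k}\prod_{i=1}^k\min(S_i,\kappa).$$
\end{lemma}

\begin{proof} For every continuous $s:P\to K$, the equation $\Psi(v,p)=o(p)+s(p)$ has a solution. Indeed, the zeros of $\Psi-t(o+s)$ for $0\le t\le1$ stay in the compact set $\Psi^{-1}(2\overline B)$, so their total degree does not depend on $t$.

Let $\mu_p$ be the image of the measure $\chi(\Psi(v,p)-o(p))\,dv$ under $v\mapsto\Psi(v,p)-o(p)$. The density is continuous and compactly supported in $V$, so $\mu_p$ is weakly continuous. Let $M$ be the largest mass. Taking $s=0$ above shows that $M>0$.

Apply the Selection Lemma with $q=k$, so that $b_i=\min(S_i,\kappa)/8$. For each $\sigma$ we get a map $s_\sigma$, and then a solution $(v_\sigma,p_\sigma)$ of $\Psi=o+s_\sigma$. Along a sequence $\sigma\to0$, these solutions converge to a point of $V$. Let $A$ be the value of $\partial_v\Psi$ there. Substituting $v=v_\sigma+\sigma w$ and using Fatou's lemma, we get
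$$\liminf\sigma^{-k}\int e^{-|x-s_\sigma(p_\sigma)|^2/2\sigma^2}d\mu_{p_\sigma}(x)\ge\int_{\mathbb{R}^k}e^{-|Aw|^2/2}dw\ge\frac{(2\pi)^{k/2}}{J}.$$
The left side is at most $2M\,40^k/\prod_{i\le k}\min(S_i,\kappa)$. Since $40<16\sqrt{2\pi}$, we are done.
\end{proof}

\section{Sweeping out by graphs}

\begin{prop} There is an absolute constant $C_1\ge 1$ with the following property. Let $m,N\ge1$, $d=m+N$ and $L>0$, and let $Y\subset(-h,h)^d$ be open. There are a continuous map $\Gamma:\mathbb{R}^m\times[0,1]^N\to[-h,h]^N$ and a measure $\tau$ on $Y$ such that the following hold.

1. Each coordinate $\Gamma_i(u,t)$ is 1-Lipschitz in $u$. It equals $-h$ when $t_i=0$ and $h$ when $t_i=1$.

2. $\tau(Y)\le C_1^d\,L^{-N}|Y|$.

3. For every $t$ and every Borel function $f:Y\to[0,1]$,
$$\int f(u,\Gamma(u,t))\,du\le L^m+\int f\,d\tau.$$
\end{prop}

By scaling we may take $L=1$. Fix $G\ge1$ with $2^G\ge N$. For each generation $g=1,\dots,G$, let
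$$\delta_g=4^{-g}/100,\qquad n_g=4^{g+1}\lceil d/N\rceil.$$
For $1\le i\le N$ we will choose a set $\Xi_{i,g}\subset\mathbb{R}^m$ of slopes, made of $0$ and at most $n_g$ unit vectors. Put
$$D_{i,g}=\{v\in\mathbb{R}^m:|\langle\xi,v\rangle|\le2\delta_g\text{ for all }\xi\in\Xi_{i,g}\}.$$
Let $V_g$ be the set of points which belong to $D_{i,g}$ for at least $4^{-g}N/2$ values of $i$. It is symmetric and contains 0.

\begin{lemma} The slopes can be chosen so that $|V_g|\le4^{-g}/2$ for each $g$.
\end{lemma}

\begin{proof} Fix $g$, and choose all the unit vectors independently and uniformly. A uniform unit vector $\xi\in\mathbb{R}^m$ satisfies $|\xi_1|\le s$ with probability at most $s\sqrt m$. Let $\rho=4\delta_g\sqrt m$, and suppose $|v|\ge\rho$. Each condition $|\langle\xi,v\rangle|\le2\delta_g$ has probability at most $\rho/(2|v|)$. There are at most $2^N$ sets of indices which could put $v$ in $V_g$, and each imposes at least $n_g4^{-g}N/2\ge2d$ independent conditions. So $v\in V_g$ with probability at most
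$$2^N\Big(\frac{\rho}{2|v|}\Big)^{2d}\le\Big(\frac{\rho}{|v|}\Big)^{2m}.$$
Integrating in $v$, the expected value of $|V_g|$ is at most twice the volume of the ball of radius $\rho$. The unit ball has volume at most $(2\pi e/m)^{m/2}$. So the expected value is at most $2(17\delta_g)^m\le4^{-g}/2$.
\end{proof}

Let $\omega\in[0,1]^N$ be a shift, to be chosen at the end. An {\it $i$-sheet of generation $g$} is an affine function
$$u\mapsto\langle\xi,u\rangle+a\delta_g+\omega_i,\qquad\xi\in\Xi_{i,g},\quad a\in\mathbb{Z}.$$
Let $E=[-h,h]^m$.

\begin{lemma} For each $i$ there is a continuous path $F_{i,t}$, $0\le t\le1$, of 1-Lipschitz functions on $E$, with $F_{i,0}\le-h$ and $F_{i,1}\ge h$, which has the following property. For each $t$ there are closed sets $E\supset A_{i,1}\supset\dots\supset A_{i,G}$ such that

(a) if $u,u'\in A_{i,g}$, then $u-u'\in D_{i,g}$;

(b) if $u\in E\setminus A_{i,g}$, then $F_{i,t}$ agrees at $u$ with an $i$-sheet of generation at most $g$.
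\end{lemma}

\begin{proof} List the pairs $(g,\xi)$ with $\xi\in\Xi_{i,g}$ in order of non-decreasing $g$. A {\it strip} for such a pair is the closed region between two of its sheets with consecutive values of $a$. To {\it clamp} a function $F$ to the strip between $\ell$ and $\ell+\delta_g$ is to replace it by $\max(\ell,\min(F,\ell+\delta_g))$. This preserves the class of 1-Lipschitz functions.

We claim that for any such list, and any $h'$, there is a path which starts below $-h'$, ends above $h'$, and consists of functions of the following form. Start with a constant, clamp it to a strip for the last pair, then to a strip for the previous pair, and so on, ending with the first pair.

For the empty list, use a path of constants. For a longer list, take finitely many consecutive strips for the first pair which cover $E\times[-h',h']$. By induction, the rest of the list gives a path which starts below all these strips over $E$ and ends above them. Clamped to one strip, this path runs from its lower sheet to its upper sheet. Concatenating the clamped paths proves the claim.

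Let $F_{i,t}$ be the path for the full list and $h'=h$. Fix $t$ and the strips which produce $F_{i,t}$. Let $A_{i,g}$ be the set of $u$ for which $(u,F_{i,t}(u))$ lies in all of these strips of generation at most $g$. If $u,u'\in A_{i,g}$, then for every $\xi\in\Xi_{i,g}$,
$$|F_{i,t}(u)-F_{i,t}(u')-\langle\xi,u-u'\rangle|\le\delta_g.$$
Comparing with $\xi=0$ gives (a).

Whenever a clamp changes a value, the new value lies on a sheet. Suppose $F_{i,t}(u)$ lies on no sheet of generation at most $g$. Going through the list from its first pair, we see that none of the clamps of these generations changed the value at $u$. So $u\in A_{i,g}$, which proves (b).
\end{proof}

\begin{proof}[Proof of Proposition 4.1] For $u\in E$, let $\Gamma_i(u,t)$ be $F_{i,t_i}(u)$ truncated to $[-h,h]$. Extend to $\mathbb{R}^m$ by composing with the nearest point projection onto $E$. Property 1 holds, and neither operation changes the part of the graph in $Y$.

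Fix $t$, and take the sets $A_{i,g}$ belonging to $t_i$. Call $u\in E$ {\it $g$-bad} if $I(u)=\{i:u\in A_{i,g}\}$ has at least $2^{-g}N$ elements. If $u-u'\notin V_g$, then (a) gives $|I(u)\cap I(u')|<4^{-g}N/2$. Suppose there were $2^{g+1}$ $g$-bad points, no two of which differ by an element of $V_g$. The union of their index sets would have more than
$$2^{g+1}\cdot2^{-g}N-\tfrac12\,4^{g+1}\cdot4^{-g}N/2=N$$
elements, which is absurd. So the $g$-bad points are covered by $2^{g+1}$ translates of $V_g$, and they have volume at most $2^{-g}$. The points which are bad for some $g$ have volume at most 1.

Let $u\in E$ be any other point. Since $2^{-G}N\le1$, it lies in no $A_{i,G}$. Let $g_i$ be the first $g$ with $u\notin A_{i,g}$. Then
$$\sum_i g_i\le N+\sum_g2^{-g}N\le2N.$$
Let $\mathcal T$ be the set of affine maps $(\ell_1,\dots,\ell_N)$ such that, for some positive integers $g_i$ with sum at most $2N$, each $\ell_i$ is an $i$-sheet of generation at most $g_i$. This set does not depend on $t$. By (b), if $(u,\Gamma(u,t))\in Y$, then this point lies on the graph of a member of $\mathcal T$. So property 3 holds for the measure
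$$\int f\,d\tau=\sum_{\ell\in\mathcal T}\int f(u,\ell(u))\,du.$$

It remains to bound $\tau(Y)$. Up to adding integers, the number of $i$-sheets of generation at most $g$ is at most
$$\sum_{g'\le g}(n_{g'}+1)/\delta_{g'}\le1000\cdot16^g\,d/N.$$
There are $\binom{2N}{N}\le4^N$ sequences $(g_i)$. Hence the number of orbits of $\mathbb{Z}^N$ on $\mathcal T$ is at most
$$4^N\,16^{2N}\,(1000\,d/N)^N\le C_1^d,$$
where we used $(d/N)^N\le e^d$. Averaged over $\omega\in[0,1]^N$, each orbit contributes exactly $|Y|$ to $\tau(Y)$. So some $\omega$ gives property 2.
\end{proof}

\section{Proof of the main inequality}

We may assume that $\dil_k(\Phi)$ is finite. It is positive because the degree is non-zero, so after rescaling $S$ it equals 1. Enlarge $Z$ to an open cube.

If $l=k$, apply Lemma 3.1 with $\Psi=\Phi$, $P=\overline Z$, $o=0$ and $\kappa=S_k$. It gives $|X||Y|\ge\frac12 16^{-k}S_1\cdots S_k$, as required.

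Now suppose $l>k$. Set
$$m=k-j,\qquad N=l-k,\qquad d=l-j,\qquad \kappa=S_{j+1},\qquad \bar S=(S_{j+1}\cdots S_l)^{1/d}.$$
Take $B$, $r$, $K$ and $\chi$ as in Section 3. Choose $h$ with $Y\subset(-h,h)^d$, and take $\Gamma$ and $\tau$ from Proposition 4.1 with
$$L=10\,C_1\,e^{2l/d}\sqrt{k/l}\ \kappa\,|Y|^{1/d}/\bar S.$$

\vskip5pt

{\bf Avoiding the sheets}

\vskip5pt

Let $\eta:S\to[0,1]$ be continuous, compactly supported, and equal to 1 on $3B$. For $z\in\overline Z$, let $\nu_z$ be the image of the measure $\eta(\Phi(x,y,z))\,dx\,d\tau(y)$ under $\Phi(\cdot,\cdot,z)$. Since $\Phi$ is proper, these measures are weakly continuous in $z$. Their masses are at most $C_1^dL^{-N}|X||Y|$.

Apply the Selection Lemma in the box $B$, with no ball constraint, taking $q=l$ and $\sigma=r/\sqrt l$. We get a continuous map $o:\overline Z\to B$. Since $\chi$ vanishes outside the ball of radius $2r$, we have $\chi(x)\le e^{2l}e^{-|x|^2/2\sigma^2}$. Keeping only the factors with $j<i\le l$ in the Selection Lemma, we find
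$$\int\chi(x-o(z))\,d\nu_z(x)\le2e^{2l}C_1^dL^{-N}|X||Y|\Big(\frac{5\kappa\sqrt{k/l}}{\bar S}\Big)^d\le|X|L^m.$$

Define
$$f_z(y)=|X|^{-1}\int_X\chi\big(\Phi(x,y,z)-o(z)\big)\,dx.$$
This function takes values in $[0,1]$, and it is continuous with compact support in $Y\times Z$. Because $\eta=1$ on $3B$, the last inequality says that $\int f_z\,d\tau\le L^m$. By Proposition 4.1, $\int f_z(u,\Gamma(u,t))\,du\le2L^m$ for all $t$ and $z$.

Mollify $\Gamma$ in $u$. This keeps property 1 and makes $\partial_u\Gamma$ continuous in $(u,t)$. If the mollifier is narrow enough, uniform continuity gives
\begin{equation}\label{light}
\int f_z(u,\Gamma(u,t))\,du\le3L^m\qquad\text{for all }t,z.
\end{equation}

\vskip5pt

{\bf Applying the sweepout lemma}

\vskip5pt

Let $P=[0,1]^N\times\overline Z$ and $F(x,u,t,z)=(x,u,\Gamma(u,t),z)$. For each $u$, the map $\Gamma(u,\cdot)$ takes every face of $[0,1]^N$ into the corresponding face of $[-h,h]^N$. This remains true during the straight line homotopy to the affine map between these cubes. Hence $V=F^{-1}(U)$ is a bounded open subset of $\mathbb{R}^k\times\operatorname{int}P$, and $F:V\to U$ is proper, with degree 1 over each component of $U$. So $\Psi=\Phi\circ F$ is proper and has non-zero degree.

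The $m\times m$ matrix $I+(\partial_u\Gamma)^T\partial_u\Gamma$ has trace at most $m+N=d$, so its determinant is at most $(d/m)^m$. Thus Lemma 3.1 applies with $v=(x,u)$ and $J=(d/m)^{m/2}$. Together with (\ref{light}), it gives
$$3\,(d/m)^{m/2}\,|X|\,L^m\ge\tfrac12\,16^{-k}\,S_1\cdots S_j\,\kappa^m.$$
When we insert the value of $L$, the factor $\kappa^m$ cancels, leaving
$$6\cdot16^k(10C_1)^m\,e^{2lm/d}\Big(\frac{dk}{lm}\Big)^{m/2}|X||Y|^{m/d}\ge S_1\cdots S_j\,\bar S^m=W_{j,l}(S).$$
Finally, $lm/d=m+jm/d\le k$, and $(dk/lm)^{m/2}\le(k/m)^{m/2}\le e^{k/2}$. So the Main Estimate holds with $c=(960\,C_1e^{5/2})^{-1}$. This also proves Theorem 1. \qed

\section{Constructing area-expanding embeddings}

As in \cite{G2}, we compose a linear map with planar folds. Each fold wastes a constant factor. The new point is to arrange that each side pays for at most one fold.

\begin{lemma} If $a',b'\ge100a$ and $a'b'\ge100ab$, then $(0,a)\times(0,b)$ has a 1-expanding embedding into $(0,a')\times(0,b')$.
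\end{lemma}

\begin{proof} In the target, draw at least $a'/(20a)$ parallel segments of length $b'/2$, spaced $10a$ apart. Join them at alternate ends by smooth turns. This gives a unit speed curve $\gamma$ of length at least $2b$ and curvature at most $1/a$, whose normal tube of radius $a/2$ is embedded in the target. Let $\nu$ be its unit normal. The map $(x,y)\mapsto\gamma(2y)+(x-a/2)\nu(2y)$ has orthogonal partial derivatives of length at least 1.
\end{proof}

\begin{lemma} If $T$ is a rectangle with $T_1\cdots T_p\le R_1\cdots R_p$ for all $p$, then $T$ has a 1-expanding embedding into $10^{10}R$.
\end{lemma}

\begin{proof} Let $Q=10^4$, $t_i=\lfloor\log_QT_i\rfloor$ and $r_i=\lceil\log_QR_i\rceil$. It is enough to embed the rectangle with sides $Q^{t_i}$ into the one with sides $100Q^{r_i}$.

Make two non-decreasing lists of indices. In the first, $i$ occurs $(t_i-r_i)_+$ times. In the second, it occurs $(r_i-t_i)_+$ times. No index is in both lists. We have $\sum_{i\le p}t_i\le\sum_{i\le p}r_i$ for every $p$. So if $b$ is the $\nu$-th entry of the first list, then the second list has a $\nu$-th entry $a$, and $a<b$.

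Order the distinct pairs $(a,b)$ obtained in this way by $\nu$. From one pair to the next, $a$ or $b$ increases. Hence each pair contains an index that occurs in no earlier pair, and we charge the pair to such an index. No index is charged twice.

Treat the pairs in order. If $(a,b)$ occurs $w$ times, multiply side $a$ by $Q^w$, divide side $b$ by $Q^w$, and multiply the charged side by 100. Before this step, side $a$ is at most $100Q^{r_a-w}\le Q^{r_a}/100$. After it, side $b$ is at least $Q^{r_b}\ge Q^{r_a}$. So both new sides are at least 100 times the old side $a$, and their product has grown by a factor 100. Lemma 6.1, times the identity in the other coordinates, realizes the step by a 1-expanding embedding. At the end, side $i$ is at most $100Q^{r_i}$.
\end{proof}

\begin{proof}[Proof of Theorem 2] Take $C=10^{10}$ and $R'=C^{-1}R$. Let $\lambda$ be the least concave majorant of
$$p\mapsto\log\frac{S_1\cdots S_p}{R'_1\cdots R'_p},\qquad p=0,1,\dots,n.$$
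Then $\lambda(0)=0$. The chord of the displayed function from $j$ to $l$ has value $\log(W_{j,l}(S)/W_{j,l}(R'))$ at $k$. So the hypothesis says that $\lambda(k)\le0$.

Put $T_i=S_ie^{\lambda(i-1)-\lambda(i)}$. The diagonal map from $T$ to $S$ has non-increasing entries $e^{\lambda(i)-\lambda(i-1)}$, so its $k$-dilation is $e^{\lambda(k)}\le1$. Its inverse is therefore $k$-expanding. Also $T_1\cdots T_p=S_1\cdots S_pe^{-\lambda(p)}\le R'_1\cdots R'_p$ for all $p$. By Lemma 6.2, $T$ has a 1-expanding embedding into $R$. We compose the two maps.
\end{proof}

We do not know whether the constant in Theorem 2 must be exponential in $k$.

\section{The exponential loss is necessary}

To prove Theorem 3, we slice a cube along diagonal planes. This embeds it in the product of a thin box and a ball of exponentially small volume. Then we pack a long tube over that ball into a rectangle, with only polynomial loss.

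\begin{lemma} Let $f_b$ be the density of $(x_1+\dots+x_b)/\sqrt b$, where $x$ is uniform in $[-\frac12,\frac12]^b$. For large $b$ we have $f_b(w)<1.39\,e^{-5.9w^2}$ for all $w$.
\end{lemma}

\begin{proof} By the central limit theorem for densities \cite[XV.5]{F}, $f_b$ converges uniformly to $\sqrt{6/\pi}\,e^{-6w^2}$. Since $\sqrt{6/\pi}<1.39$, this handles $|w|\le200$.

The moment generating function of $f_b$ is at most $e^{t^2/24}$, so $\int_s^\infty f_b\le e^{-6s^2}$ for $s\ge0$. Also $f_b$ is even and non-increasing on $[0,\infty)$. Hence for $|w|\ge200$ we have $f_b(w)\le e^{-6(|w|-1)^2}\le e^{-5.9w^2}$.
\end{proof}

Fix such a $b\ge2$. For large $k$ put
$$m=2\lfloor k/3b\rfloor,\qquad p=3m/2,\qquad j=k-m,\qquad n=j+p+1.$$
Then $bp\le n-1$ and $n\le2k$. Let $S=(-\frac12,\frac12)^{n-1}\times(0,\Lambda)$, with $\Lambda\ge1$ to be chosen.

\begin{lemma} For large $k$ there is a ball $\Delta\subset\mathbb{R}^p$ with $|\Delta|\le0.98^p$ and with the following property. For all $\Lambda$ and all small $\epsilon$, there is an embedding of $S$ into $(0,\epsilon)^j\times\Delta\times(0,2\Lambda)$ whose inverse has $k$-dilation at most $3n^2\epsilon^{-j}$.
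\end{lemma}

\begin{proof} Choose $p$ disjoint blocks of $b$ coordinates of the cube. Let $w_i$ be the sum over the $i$-th block, divided by $\sqrt b$. Complete these to orthonormal coordinates $(x,w)\in\mathbb{R}^j\times\mathbb{R}^p$. The section of the cube over $w$ has volume
$$\prod_if_b(w_i)<\phi(|w|)^m,\qquad\text{where }\phi(s)=1.39^{3/2}e^{-5.9s^2/m}<2.$$

Take a smooth function with values in $[0,1]$ which equals 1 on the cube and is supported in its $(1+\eta)$-dilate. Add $\eta e^{-|x|^2-|w|^2}$, and call the sum $\varrho$. Let $A(w)=\int\varrho(x,w)\,dx$. Since $f_b$ is continuous, for small $\eta$ we have $A(w)\le\phi(|w|)^m$ on $|w|\le\sqrt n$.

Let $F(\cdot,w)$ be the Knothe map \cite{Kn} of the probability density $\varrho(\cdot,w)/A(w)$. Its $i$-th coordinate is the conditional distribution function of $x_i$ given $x_1,\dots,x_{i-1}$. It is a diffeomorphism from $\mathbb{R}^j$ to $(0,1)^j$, depending smoothly on $w$, with Jacobian $\varrho/A$.

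Next define the radial map
$$g(w)=\frac{w}{|w|}\max_{0\le s\le|w|}s\phi(s)+\frac{w}{n^2}.$$
The function $s\phi(s)$ increases to its maximum $1.39^{3/2}\sqrt{m/(11.8e)}$ and then decreases. So $g$ is a $C^1$ embedding. It stretches tangential directions by at least $\phi(|w|)$ and the radial direction by at least $n^{-2}$. It maps $\{|w|\le\sqrt n\}$ into a ball $\Delta$ with
$$|\Delta|^{1/p}\le\sqrt{2\pi e/p}\ \Big(1.39^{3/2}\sqrt{m/(11.8e)}+1\Big)=0.9763\ldots+o(1).$$

Our embedding is $(x,w,y)\mapsto(\epsilon F(x,w),g(w),2y)$. Any $m$ singular values of the map $(w,y)\mapsto(g(w),2y)$ have product at least $\phi(|w|)^m/(2n^2)$. Let $D_\epsilon$ be the inverse of the derivative of the embedding. It is $D_1$ precomposed with multiplication by $1/\epsilon$ in the first $j$ directions. As $\epsilon\to0$, the map $\epsilon^j\Lambda^kD_\epsilon$ therefore converges uniformly to $\Lambda^kD_1$ precomposed with the projection onto $\Lambda^j\mathbb{R}^j\otimes\Lambda^m\mathbb{R}^{p+1}$. Since $D_1$ is block triangular, the limit has norm at most
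$$\frac{A}{\varrho}\cdot\frac{2n^2}{\phi^m}\le2n^2.$$
This proves the lemma.
\end{proof}

For the packing we use a theorem of Erd\H{o}s and Rogers \cite{ER}. For large $p$, translates of any convex body cover $\mathbb{R}^p$ in such a way that no point is covered more than $e(p\log p+p\log\log p+4p)$ times. We need only the bound $p^2$.

\begin{lemma} For large $k$ there are $\Lambda\ge1$ and a rectangle $Y\subset\mathbb{R}^{p+1}$, with $|Y|\le32\Lambda|\Delta|$, such that for all small $\epsilon$ there is an embedding
$$(0,\epsilon)\times\Delta\times(0,2\Lambda)\longrightarrow(0,20p^2\epsilon)\times Y$$
with all singular values at least $1-1/(2k)$.
\end{lemma}

\begin{proof} Let $\Delta'$ be the ball concentric with $\Delta$ and of twice the volume. Let $\psi:\mathbb{R}^p\to[0,1]$ be smooth, equal to 1 on $\Delta$, and supported in $\Delta'$. From an Erd\H{o}s--Rogers covering by translates of $\Delta'$, keep the balls $\Delta'+c_\alpha$, $1\le\alpha\le J$, which meet a large cube. They lie in a slightly larger cube $E$ with $|E|\le2J|\Delta'|=4J|\Delta|$.

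Let the centers move along smooth paths $c_\alpha(y)$, constant for $y\le0$ and for $y\ge H$, with $c_\alpha(H/2)=c_\alpha$. As $y$ rises from $H/2$ to $H$, each center with odd $\alpha<J$ slides along a segment to $c_{\alpha+1}$, one center at a time. As $y$ falls from $H/2$ to 0, the centers with even $\alpha<J$ do the same. The balls stay in $E$, and for each $y$ no point lies in more than $2p^2+1$ of them. By taking $H$ large, we make the speeds as small as we like.

In the $(x,y)$-plane, take the bars $[8(\alpha-1)\epsilon,(8\alpha-4)\epsilon]\times[0,H]$. Join bar $\alpha$ to bar $\alpha+1$ by a half annulus, lying in $y\ge H$ for odd $\alpha$ and in $y\le0$ for even $\alpha$. Call the union $\Sigma$, and put $\Lambda=JH/4$. Smoothing the core curve of $\Sigma$ and arguing as in Lemma 6.1, we get a 1-expanding embedding of $(0,\epsilon)\times(0,2\Lambda)$ into the interior of $\Sigma$. It remains to embed $\Sigma\times\Delta$.

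Let $h_\alpha(w,y)=8\epsilon\sum_{\beta<\alpha}\psi(w-c_\beta(y))$. Over bar $\alpha$ and the half annuli attached to it, use the map
$$(x,w,y)\mapsto\big(x-8(\alpha-1)\epsilon+h_\alpha(w+c_\alpha(y),y),\ w+c_\alpha(y),\ y\big).$$
On the half annulus between bars $\alpha$ and $\alpha+1$, we have $c_\alpha(y)=c_{\alpha+1}(y)$, and $h_{\alpha+1}=h_\alpha+8\epsilon$ over $\Delta+c_\alpha(y)$. So the two formulas agree there.

To see that the map is injective, look at a line parallel to the $x$-axis in the target. If the image of bar $\alpha$ meets the line, it does so within $[h_\alpha,h_\alpha+4\epsilon]$, and later pieces start at $h_\alpha+8\epsilon$ or higher. If the image of the half annulus between $\alpha$ and $\alpha+1$ meets the line, it does so within $[h_\alpha,h_\alpha+12\epsilon]$, and later pieces start at $h_\alpha+16\epsilon$ or higher. On a single piece, the map is plainly injective.

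The first coordinate is at most $8\epsilon(2p^2+1)+12\epsilon<20p^2\epsilon$. The others lie in $Y=E\times(-H/2,3H/2)$, whose volume is at most $8JH|\Delta|=32\Lambda|\Delta|$. Choosing first $H$ large and then $\epsilon$ small makes the derivative as close to the identity as we wish.
\end{proof}

\begin{proof}[Proof of Theorem 3] Compose the embedding of Lemma 7.2 with that of Lemma 7.3, using the identity on the other $j-1$ thin directions. This embeds $S$ into
$$(0,\epsilon)^{j-1}\times(0,20p^2\epsilon)\times Y,$$
and the inverse has $k$-dilation at most $6n^2\epsilon^{-j}$. Let $R$ be this rectangle dilated by $(6n^2\epsilon^{-j})^{1/k}$. Then $S$ has a $k$-expanding embedding into $R$. For small $\epsilon$ the thin sides are the $j$ shortest, so
$$W_{j,n}(R)=120\,n^2p^2\,|Y|^{\frac{m}{p+1}},\qquad W_{j,n}(S)=\Lambda^{\frac{m}{p+1}}.$$
The ratio is at most
$$120\,n^4\,(32\cdot0.98^p)^{\frac m{p+1}}\le3840\,n^4\,0.98^{m-1}.$$
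Since $n\le2k$ and $m\ge2k/(3b)-2$, this is at most $\theta^k$ for large $k$, with $\theta=0.98^{1/(2b)}$.
\end{proof}

\end{document}
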